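# When Domain Walls Co-Tunnel: A Sharp Threshold and an Exact Selection Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature a magnetic avalanche can begin with the tunneling of a small patch, or plaquette, of domain wall. Cooperative avalanches in LiHo$_{0.4}$Y$_{0.6}$F$_4$ have been attributed to the co-tunneling of plaquettes on neighboring walls, taken to occur when their dipolar interaction is attractive [1]. We determine, within semiclassical continuum theory, when co-tunneling beats tunneling on one wall. Attraction is not sufficient. For any number of plaquettes of any shape, the dimensionless coupling must exceed $4(\sqrt2-1)$, and this constant is optimal. Cooperative thermal activation of two discs requires the much larger value $22+10\sqrt5$. With the full magnetostatic kernel we find a selection rule. If the plaquette moments are parallel, every multi-wall history is undercut by a single-wall history, at any wall spacing and temperature. If they are opposite, co-tunneling wins at weak drive, by an unbounded factor in the exponent. For micron-scale domains in LiHo$_{0.4}$Y$_{0.6}$F$_4$, these results exclude co-tunneling within the plaquette model.

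## Introduction

A thin domain wall pinned by the lattice advances by nucleating a plaquette, a region in which it has moved by one layer [2]. When thermal activation is frozen out, the plaquette must form by tunneling, much as a bubble does in a metastable quantum liquid [3,4]. Because dipolar forces are long ranged, plaquettes on different walls might help one another through the barrier.

Simon, Silevitch, Stamp and Rosenbaum [1] proposed that this happens in LiHo$_{0.4}$Y$_{0.6}$F$_4$. They observed two classes of Barkhausen event, both insensitive to temperature, one of which is suppressed by a transverse field of 200 Oe. They assigned that class to pairs of circular plaquettes coupled as point dipoles. In their account, anti-aligned wall polarizations attract and co-tunnel, while aligned ones do not. The criterion in their main text, which is our point of comparison, is the sign of the interaction. It leaves open whether a pair ever has a smaller tunneling action than one plaquette.

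Competition between tunneling paths is known in models with two coordinates [5,6]. Recent work on the quantum Ising model treats single bubbles [7] and interfaces [8]. The logarithmic dipolar energy of a single nucleus goes back to work on ferroelectrics [9], and has been analyzed rigorously for isolated domains and charged walls [10,11]. We know of no earlier comparison of single-wall and multi-wall nucleation over all plaquette shapes. We make that comparison here.

The material is described at low energy by

$$\mathcal H=-\sum_{i\ne j}V^{zz}_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x-\frac{\mu_0\mu H}{2}\sum_i\sigma_i^z ,$$

where $\mu\approx 2\times5.51\,\mu_B$ is the change of moment in one flip. Hyperfine coupling makes $\Gamma$ very small at low transverse field [12].

We work with the continuum plaquette description. The walls lie in planes $x=x_j$, with in-plane coordinate $\mathbf r=(y,z)$. At imaginary time $\tau$, wall $j$ has advanced by $u_j(\mathbf r,\tau)\in\{0,1,2,\dots\}$ layers, so plaquettes may be stacked. Its flipped area is $A_j=\int u_j\,d^2r$, and the total length of its plaquette edges is $P_j$. We write $A=\sum A_j$ and $P=\sum P_j$. Histories are bounded, have bounded support, and have piecewise smooth edges. The energy is

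$$U=\gamma P-fA+W. \tag{1}$$

Here $\gamma$ is the line tension, $f=\mu_0\mu H/s$ is the drive, $s$ is the wall area per spin, and $W$ is the interaction between walls.

An edge moving with normal velocity $v$ has Euclidean kinetic term $k(v)=\sup_p[pv-h(p)]$ per unit length. We allow any smooth, even, strictly convex $h$ with $h(0)=0$ and faster than linear growth. Its inverse on $p\ge0$ is denoted $\Psi$. Two examples are

$$h=\frac{p^2}{2\rho}\quad\text{(massive edge)},\qquad h=\kappa\Big[\cosh\frac{sp}{\hbar}-1\Big]\quad\text{(spin-flip edge)}.$$

The second describes an edge that advances by single flips, with $\kappa\propto\Gamma$.

## Results

The zero-temperature tunneling rate is proportional to $e^{-B}$, with the WKB exponent

$$B=\frac2\hbar\inf\int d\tau\Big[\oint k(v)\,dl+U\Big]. \tag{2}$$

The infimum runs over paths that start from flat walls and end when $U$ first returns to zero. A single disc leaves the barrier at area $A_0=4\pi\gamma^2/f^2$, and its exponent is

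$$B_1=\frac{2A_0I}{\hbar},\qquad I=\int_0^1\Psi\big(\gamma(1-\sqrt a)\big)\,da .$$

We first assume only that $W$ vanishes when one wall alone is displaced, and that

$$W\ge-w\sum_{i<j}A_iA_j . \tag{3}$$

This holds for dipoles of any orientation. It is an equality for the attractive pair of Ref. [1]. Define

$$g=\frac{wA_0}{f},\qquad g_0=4(\sqrt2-1)\approx1.657 .$$

**Theorem 1 (threshold).**

*(a) For any number of walls, any plaquette shapes and any kinetic law $h$,*

$$\min(1,\,g_0/g)\,B_1\le B\le B_1 . \tag{4}$$

*In particular, no path beats the single disc when $g\le g_0$.*

*(b) Take two walls with $W=-wA_1A_2$. There is a threshold $g_c\ge g_0$ such that $B=B_1$ for $g<g_c$ and $B<B_1$ for $g>g_c$. For the spin-flip edge, $g_c\to g_0$ as $\kappa\to0$, so $g_0$ is optimal. For the massive edge, $g_c\le3$. Any path with $A_1=A_2$ throughout has exponent at least $2B_1/(1+g/2)^2$.*

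*(c) For two discs with this interaction, the classical activation barrier is lower than that of one disc if and only if $g>22+10\sqrt5\approx44.4$.*

For weak transverse field there is therefore a wide window, $1.66<g<44.4$, in which a pair tunnels together but is not thermally activated together.

The point-dipole form of $W$ fails once the plaquettes are as large as the wall spacing, so we next use the full magnetostatic energy. Let a plaquette on wall $j$ carry moment $\epsilon_jm\hat z$ per unit area, with $\epsilon_j=\pm1$. We spread each edge over a core profile $\eta(\mathbf r)$, integrable and of unit weight, as is done for dislocations [13]. The magnetic charge on wall $j$ is then $-\epsilon_jm\,\partial_z(\eta*u_j)$. The planar Fourier transform of $(r^2+x^2)^{-1/2}$ is $2\pi e^{-q|x|}/q$, so the Coulomb energy of these charges is

$$D=\sum_{i,j}\epsilon_i\epsilon_j\int_{\mathbf q}K(\mathbf q)\,e^{-q|x_i-x_j|}\,\hat u_i\hat u_j^*,\qquad K=\frac{\mu_0m^2}{4}|\hat\eta|^2\frac{q_z^2}{q}, \tag{5}$$

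where $\int_{\mathbf q}=\int d^2q/(2\pi)^2$. The diagonal terms are the standard dipolar kernel of a wall [14]. We take the core smooth enough that $K$ is bounded. The tension $\gamma$ now denotes the core contribution only.

The action, with $\tau$ periodic at nonzero temperature, is

$$S=\sum_jL[u_j]+\int d\tau\,(D-fA). \tag{6}$$

We require $L$ to be invariant under translations in the plane. We also require it to be subadditive,

$$L\Big[\sum_ju_j(\mathbf r-\mathbf t_j,\tau)\Big]\le\sum_jL[u_j], \tag{7}$$

for almost all relative shifts. The edge action $\int d\tau\oint[\gamma+k(v)]\,dl$ has both properties. They survive the addition of a spin-boson bath and an annealed average over random pinning (see Methods).

**Theorem 2 (parallel moments).** *Let all $\epsilon_j$ be equal. For every history on $N$ walls there is a history on one wall with the same flipped area $A(\tau)$ at every time and no larger action. Its action is strictly smaller if two of the walls are displaced simultaneously during some time interval. This holds at every temperature, wall spacing and dipolar strength.*

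The proof rests on an identity: Eq. (5) is an exact average of single-wall energies over random sideways shifts of the plaquettes. Parallel plaquettes do attract when they are offset along $z$, but they can always do better by sharing a wall.

To translate this into exponents, let $V=\int A\,d\tau$, and let $F_N(V)$ be the infimum of $S$ at given $V$ on $N$ walls. Theorem 2 gives

$$F_N(V)=F_1(V)\quad\text{for all }V. \tag{8}$$

The nucleation barrier $\sup_VF_N(V)$, in the droplet description of Ref. [15], is thus independent of $N$.

The bounce action is the height of the lowest pass of $S$. This is the infimum of $\sup S$ over continuous families of histories along which $V$ runs from $0$ to $\infty$. Every family must reach $\sup_VF_1$. A single-wall family attains that value whenever the single-wall minimizers vary continuously with $V$, and the bounce action is then also independent of $N$.

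For static configurations, Theorem 2 shows without this proviso that the smallest nucleus of nonpositive energy can be placed on one wall. Its size fixes the leading order of the tunneling amplitude in $\Gamma$.

The conclusion is reversed for opposite moments.

**Theorem 3 (opposite moments).** *Take two walls at fixed spacing $d$, with $\epsilon_1=-\epsilon_2$ and the same drive $f$. Let the temperature be zero and let $L$ be the edge action. Let $B_{\rm pair}$ be the lowest pass of $S/\hbar$ when both walls may move, and $B_{\rm single}$ the lowest pass when only one may. There are constants $c,C>0$ such that, for all sufficiently small $f$,*

$$B_{\rm pair}\le\frac{C}{f^2},\qquad B_{\rm single}\ge\frac{c\,\sqrt{\ln(1/f)}}{f^2}. \tag{9}$$

*Hence $B_{\rm pair}/B_{\rm single}\to0$ as $f\to0$.*

The edge charges of two facing plaquettes cancel at distances beyond $d$. A lone plaquette pays a logarithm that no choice of shape can remove.

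## Discussion

Theorems 2 and 3 give a precise form to the contrast between aligned and anti-aligned plaquettes proposed in Ref. [1]. They hold for any in-plane direction of the moments, after relabeling the axes. Anti-aligned plaquettes do co-tunnel at weak drive, and aligned ones gain nothing from occupying different walls. We now ask which case describes the experiment.

The moment in Eq. (5) is the *change* of magnetization caused by the plaquette. In a uniform longitudinal field neighboring walls move in opposite directions, but each turns down spins into up spins. A transverse polarization of the wall is carried along with it. Away from the plaquette edge its net moment does not change, and it enters only through higher multipoles. To dipole order, the experiment therefore falls under Theorem 2 whatever the wall polarizations. Opposite moments require a drive that pushes neighboring walls the same way, such as a field that changes sign between them.

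Theorem 1 gives an independent test that makes no assumption about orientation. Allow each flipped spin a moment change of any direction and of size up to $\mu'=20\mu_B$, the full reversal of a free Ho$^{3+}$ moment. For walls at least $d$ apart, Eq. (3) holds with $w=\mu_0\mu'^2/(2\pi d^3s^2)$. The condition $g>g_0$ then says that the single nucleus contains more than

$$n_\times=\frac{2\pi g_0\,\mu Hd^3}{\mu'^2}\approx2.5\times10^6\Big(\frac{H}{1\,\text{Oe}}\Big)\Big(\frac{d}{1\,\mu\text{m}}\Big)^3 \tag{10}$$

spins, where $H$ is the local driving field. The line tension has dropped out.

For the spin-flip edge with $\kappa\le\gamma$, concavity of $\operatorname{arccosh}$ gives $I\ge(\hbar/3s)\operatorname{arccosh}2$. Equation (4) then leaves two possibilities. Either the single plaquette is optimal, or *every* path has $B\ge0.87\,n_\times$.

Domains in this family of magnets are of micron scale [16], and the tunneling objects have been estimated to contain about ten spins [17]. Exponents much above 100 are unobservable, even with $10^{21}$ sites attempting at $10^{12}$ s$^{-1}$ for $10^3$ s. An observable, dominant pair process would need $d\lesssim36$ nm at a local field of 1 Oe. At 150 Oe, where the events begin, it would need $d\lesssim7$ nm.

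At $d=1\,\mu$m and $H\ge1$ Oe, any observable plaquette has $g<10^{-4}$. By Theorem 1(b), a pair growing together then costs at least twice the single exponent, to within one part in $10^4$. That is the cost of an accidental coincidence.

Walls can still influence each other after nucleation. A straight front perpendicular to $z$, behind which a wall has advanced by $\Delta x\ll d$, carries line charge $2M\Delta x$, with $M$ the magnetization. Its longitudinal field on the next wall peaks at $M\Delta x/(2\pi d)$, or about $570\,\text{Oe}\times\Delta x/d$ in this material. One avalanche may therefore trigger another once it has grown. We offer this only as a candidate for the cooperative events, and it does not explain their suppression by a transverse field.

Our results concern semiclassical exponents in continuum models, and do not address prefactors or a particular realization of strong pinning. Theorems 2 and 3 treat each wall as a sheet, with lattice-scale structure represented by $\eta$ and $L$. For the massive edge we have located $g_c$ only between $1.65$ and $3$. None of this calls the measurements of Ref. [1] into question.

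## Conclusion

Dipolar attraction does not by itself make domain walls co-tunnel. The coupling must exceed $4(\sqrt2-1)$, whatever the number or shape of the plaquettes. With the full magnetostatic kernel, parallel plaquettes are always undercut by a single wall, while opposite plaquettes co-tunnel at weak drive.

For micron-scale domains in LiHo$_{0.4}$Y$_{0.6}$F$_4$, the plaquette model misses the threshold by at least four orders of magnitude, so the cooperative Barkhausen events call for another mechanism. Co-tunneling is better sought in closely spaced walls driven in the same direction.

## Methods

**A geometric inequality.** For $\xi_i\ge0$ with $\sum\xi_i=1$, we claim

$$\sum_i\sqrt{\xi_i}-1\ge g_0\sum_{i<j}\xi_i\xi_j. \tag{11}$$

The difference of the two sides is $\sum_i\phi(\xi_i)$, where

$$\phi(\xi)=\sqrt\xi-\xi-\tfrac{g_0}{2}\xi(1-\xi)=\sqrt\xi\,(1-\sqrt\xi)\Big[1-\tfrac{g_0}{2}\sqrt\xi\,(1+\sqrt\xi)\Big].$$

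The bracket is decreasing and vanishes at $\xi=1/2$. This proves (11) when every $\xi_i\le1/2$.

Otherwise let $\xi_1>1/2$. On $(0,1/2]$ the function $\phi(\xi)/\xi$ has derivative $(g_0-\xi^{-3/2})/2<0$. Hence $\sum_{i\ge2}\phi(\xi_i)\ge\phi(1-\xi_1)$, and it suffices to treat two terms. Put $\sigma=\sqrt{\xi_1}+\sqrt{\xi_2}\in[1,\sqrt2]$, so that $\xi_1\xi_2=(\sigma^2-1)^2/4$. The claim then reduces to

$$(\sigma-1)(\sigma+1)^2\le4/g_0=\sqrt2+1 .$$

The left side is increasing and equals $\sqrt2+1$ at $\sigma=\sqrt2$, which proves (11).

**Proof of Theorem 1(a).** Suppose that along a path $U\ge P\,Y(A)$ for $0<A<A_*$, where $Y>0$. The path cannot leave the barrier before $A$ reaches $A_*$. Use $k(v)\ge p|v|-h(p)$ with $p=\Psi(Y(A))$, together with $\oint|v|\,dl\ge|\dot A|$. This gives

$$\oint k\,dl+U\ge p|\dot A|-PY+U\ge\Psi(Y(A))\,|\dot A| .$$

The integrand of (2) is nonnegative on the rest of the path. The exponent of the path is therefore at least

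$$\frac2\hbar\int_0^{A_*}\Psi(Y(A))\,dA. \tag{12}$$

Equality holds if $U=PY$, all edges advance at speed $h'(p)$, and the path exits at $A_*$. For a single disc, $Y=Y_1(A)\equiv\gamma(1-\sqrt{A/A_0})$. This gives the stated $B_1$ and the bound $B\le B_1$.

For a general configuration put $\xi_j=A_j/A$. The isoperimetric inequality, applied to each layer, gives $P_j\ge\sqrt{4\pi A_j}$. With (1) and (3),

$$U-PY_1(A)=fP\sqrt{\frac{A}{4\pi}}-fA+W\ge fA\Big[\sum_j\sqrt{\xi_j}-1-\frac{wA}{f}\sum_{i<j}\xi_i\xi_j\Big].$$

By (11) this is nonnegative for $A\le g_0A_0/g$. Apply (12) with $A_*=A_0\min(1,g_0/g)$. Since $Y_1(A)\ge\gamma(1-\sqrt{A/A_*})$, the exponent is at least $2A_*I/\hbar$, which is (4).

**Proof of Theorem 1(b).** Increasing $w$ lowers $U$ along every path and can only bring the exit earlier. So $B$ is nonincreasing in $g$. We set $g_c=\inf\{g:B<B_1\}$, and part (a) gives $g_c\ge g_0$.

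Two equal discs of area $A_0r^2$ each have

$$U/P=\gamma\,(1-r-gr^3/2).$$

They exit at the root $r_*$ of this expression, and their exponent is

$$B_2=\frac2\hbar\int_0^{r_*}\Psi\big(\gamma(1-r-gr^3/2)\big)\,4A_0r\,dr .$$

Since $B_2\le4r_*^2A_0\Psi(\gamma)/\hbar\to0$ as $g\to\infty$, the threshold is finite.

For the spin-flip edge, $\Psi(Y)=(\hbar/s)\operatorname{arccosh}(1+Y/\kappa)$. As $\kappa\to0$, the ratio $\Psi(Y)/\ln(\gamma/\kappa)$ tends boundedly to $\hbar/s$ on $0<Y\le\gamma$. Hence $B_2/B_1\to2r_*^2$. This limit is below 1 exactly when $g>g_0$, so $g_c\to g_0$.

For the massive edge, $\Psi=\sqrt{2\rho Y}$ and $I=\frac{8}{15}\sqrt{2\rho\gamma}$. The Cauchy–Schwarz inequality and $gr_*^3/2=1-r_*$ give

$$\frac{B_2}{B_1}\le\frac{15}{4}\,r_*^2\sqrt{\frac35-\frac{4r_*}{15}} .$$

The right side increases with $r_*$ on $[0,1]$. At $g=3$ we have $r_*<0.63$, so the ratio is below $0.98$.

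For any shapes with $A_1=A_2=A_0r^2$ and $r\le1$, isoperimetry gives $U/P\ge\gamma[1-(1+g/2)r]$. Equation (12) then yields the bound $2B_1/(1+g/2)^2$.

**Proof of Theorem 1(c).** Let the discs have areas $A_0r_1^2$ and $A_0r_2^2$. Put $\sigma=r_1+r_2$ and $\zeta=r_1r_2$. In units of $fA_0$,

$$U=\sigma-\sigma^2+2\zeta-g\zeta^2 .$$

The barrier is the least possible maximum of $U$ along a path from the origin to infinity in the quadrant $r_1,r_2\ge0$. Along an axis the maximum is $1/4$.

On the diagonal, $U=2r-2r^2-gr^4$ is concave. For $g=g_T\equiv22+10\sqrt5$, direct substitution shows that its maximum is at $r_T=(3-\sqrt5)/4$ and equals $1/4$. For $g>g_T$ the diagonal therefore has a lower barrier.

For the converse, take $g=g_T$ and construct a curve in the sector $r_1\ge r_2$. It starts at $(1/2,0)$ and follows $\sigma=1/2$ until $\zeta=r_T^2$. It then follows $\zeta=r_T^2$ to the point $(r_T,r_T)$.

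On the first piece, $U=\frac14+\zeta(2-g_T\zeta)\ge\frac14$, because $g_Tr_T^2=(1+\sqrt5)/2<2$. On the second piece, $U$ increases with $\sigma\le1/2$, so it is at least its diagonal value $1/4$. This curve and its mirror image separate the origin from infinity. Lowering $g$ raises $U$, so the barrier is exactly $1/4$ for all $g\le g_T$.

**Proof of Theorem 2.** The Poisson kernel of the half-space is a probability density, with the well-known transform [18]

$$G_\ell(\mathbf t)=\frac{\ell}{2\pi(t^2+\ell^2)^{3/2}},\qquad\int G_\ell(\mathbf t)\,e^{-i\mathbf q\cdot\mathbf t}\,d^2t=e^{-q\ell}.$$

Order the walls so that $x_1<\dots<x_N$. Set $\mathbf t_1=0$, and draw the increments $\mathbf t_{j+1}-\mathbf t_j$ independently with densities $G_{x_{j+1}-x_j}$. Then, for every pair of walls,

$$\mathbb E\,e^{-i\mathbf q\cdot(\mathbf t_i-\mathbf t_j)}=e^{-q|x_i-x_j|}.$$

Define a history on one wall by

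$$u^{\mathbf t}(\mathbf r,\tau)=\sum_ju_j(\mathbf r-\mathbf t_j,\tau).$$

It takes nonnegative integer values and has the same $A(\tau)$ as the original. Its dipolar energy is $\int_{\mathbf q}K\,|\sum_j\hat u_je^{-i\mathbf q\cdot\mathbf t_j}|^2$. All terms are absolutely integrable because $K$ is bounded. Averaging gives the identity

$$D[u_1,\dots,u_N]=\mathbb E\,D[u^{\mathbf t}]. \tag{13}$$

Let $\Phi(\mathbf t)=\int d\tau\,D[u^{\mathbf t}]$. By (13), $\Phi$ is at most the original dipolar action on a set of shifts of positive measure. Choose a shift in this set for which (7) holds. The resulting single-wall history has no larger action.

For strictness, write $\Phi=\Phi_0+\sum_{i<j}W_{ij}(\mathbf t_i-\mathbf t_j)$, where $\Phi_0$ is the sum of the self-terms. Each $W_{ij}$ is twice the Fourier transform of the integrable function

$$K(\mathbf q)\int d\tau\,\hat u_i\hat u_j^* .$$

It is therefore continuous and vanishes at infinity.

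Suppose $\Phi$ were constant. Sending all relative shifts to infinity shows that the constant is $\Phi_0$. Holding one difference $\mathbf t_i-\mathbf t_j$ fixed while the others go to infinity then shows that $W_{ij}\equiv0$.

However, $\int d\tau\,\hat u_i\hat u_j^*$ is continuous in $\mathbf q$. At $\mathbf q=0$ it equals $\int A_iA_j\,d\tau$, which is positive for two walls displaced simultaneously. Also $K>0$ for small $\mathbf q$ with $q_z\neq0$. So $W_{ij}\not\equiv0$, and $\Phi$ is not constant.

The shifts have an everywhere positive density, so $\Phi$ lies strictly below its mean on a nonempty open set. That set contains shifts satisfying (7), which completes the proof.

**Actions satisfying (7).** At fixed $\tau$, two edges overlap in zero length for almost every relative shift. By Fubini's theorem the edge action is therefore additive for almost every shift.

Independent spin-boson baths [19] add the term

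$$\int d^2r\iint d\tau\,d\tau'\,\alpha(\tau-\tau')\,|u(\mathbf r,\tau)-u(\mathbf r,\tau')|,\qquad\alpha\ge0 .$$

This is subadditive by the triangle inequality.

Averaging $e^{-S/\hbar}$ over bounded, independent, identically distributed site energies adds $-(\hbar/s)\int d^2r\sum_n\Lambda(\theta_n)$. Here $\theta_n(\mathbf r)$ is the time for which $u\ge n$, and $\Lambda$ is a cumulant generating function, so it is convex with $\Lambda(0)=0$. The $\theta_n$ are nonincreasing in $n$, and the first $n$ of them sum to $\int\min(u,n)\,d\tau$. Now

$$\min(u,n)+\min(u',n')\le\min(u+u',n+n'),$$

with equality for large $n$ and $n'$. The times for $u+u'$ therefore majorize the combined list of times for $u$ and $u'$. Majorization increases the sum of a convex function [20], so this term is also subadditive.

**Proof of Theorem 3.** Choose units with $\gamma=\hbar=1$ and $|\hat\eta|^2\ge1/2$ for $q\le1$. Constants $c,C>0$ may change from line to line and are independent of $f$. We have $K\le C\min(q,1)$ everywhere, and $K\ge c\,q_z^2/q$ for $q\le1$.

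The indicator $\chi$ of a set of perimeter at most $P$ obeys $\|\chi(\cdot+\mathbf b)-\chi\|_2^2\le|\mathbf b|P$. Average this over Gaussian $\mathbf b$ of width $1/Q$, and also use isoperimetry. The result is

$$\Theta(Q)\equiv\int_{q>Q}|\hat\chi|^2\le\min(P^2,\,CP/Q). \tag{14}$$

*The pair.* Let $u_1=u_2=\chi$ be the disc of radius $R-|\tau|$ for $|\tau|<R$. By (5) and (14),

$$D=2\int_{\mathbf q}K\,(1-e^{-qd})|\hat\chi|^2\le C\int_{\mathbf q}\min(q^2,1)|\hat\chi|^2=C\int_0^12Q\,\Theta(Q)\,dQ\le CP .$$

Thus $S\le CR^2-\frac{4\pi}{3}fR^3$. Maximizing along this family gives $B_{\rm pair}\le C/f^2$.

*One wall at fixed time.* Let $E=P+D$. We show that

$$A\le CE^2/\sqrt{\ln E}\qquad\text{for }E\ge3. \tag{15}$$

Among the layers $\{u\ge n\}$, choose the one with the largest ratio $\omega$ of area to perimeter. Call its indicator $\chi$ and its perimeter $P_\chi$. Then $A\le P\omega$, and isoperimetry gives $\omega\le P_\chi$. If $\omega\le E^{3/4}$, then (15) follows at once, so assume $\omega>E^{3/4}$.

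Let $\mathcal M_\ell$ denote convolution along $z$ with $e^{-|z|/\ell}/2\ell$, for $\ell\le\omega$. Almost every line parallel to $z$ meets the layer in a length $b\le P_\chi$. By the Riesz rearrangement inequality [21], that line contributes to $\langle\chi,(1-\mathcal M_\ell)\chi\rangle$ at least as much as an interval of length $b$. By concavity in $b$, the contribution of the interval satisfies

$$\ell\,(1-e^{-b/\ell})\ge\frac{b\,\ell}{2P_\chi}.$$

Since $\chi$ is a layer of $u$, its increments between any two points satisfy $\Delta u\,\Delta\chi\ge(\Delta\chi)^2$. Integrating over $y$, we obtain

$$\langle u,(1-\mathcal M_\ell)\chi\rangle\ge\langle\chi,(1-\mathcal M_\ell)\chi\rangle\ge\omega\ell/2 .$$

Now integrate against $d\ell/\ell^2$ from $\sqrt E$ to $\omega$:

$$\frac\omega8\ln E\le\int_{\mathbf q}Z\,|\hat u||\hat\chi|,\qquad Z=\int_{\sqrt E}^{\omega}\frac{q_z^2\,d\ell}{1+q_z^2\ell^2}\le\min\Big(\frac{\pi|q_z|}{2},\frac1{\sqrt E}\Big).$$

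By Cauchy–Schwarz and (14), the region $q\le1$ contributes at most

$$C\sqrt D\,\Big(\int_{q\le1}q|\hat\chi|^2\Big)^{1/2}\le C\sqrt D\,\Big(\int_0^1\Theta\,dQ\Big)^{1/2}\le CE\sqrt{\ln E}.$$

Isoperimetry in each layer gives $\|u\|_2\le P$. The region $q>1$ therefore contributes at most $E^{-1/2}\|u\|_2\,\Theta(1)^{1/2}\le CE$. It follows that $\omega\le CE/\sqrt{\ln E}$, which proves (15).

Combining (15) with $E\ge\sqrt{4\pi A}$ gives, for every $A$,

$$E\ge c\,\sqrt A\,\ln^{1/4}(2+A). \tag{16}$$

*One wall in time.* Taking $p=\Psi(1/2)$ in the definition of $k$ shows that $1+k(v)\ge c(1+|v|)$. Let $A_m=\sup_\tau A$. The function $A^{-1/2}\ln^{1/4}(2+A)$ is decreasing, so (16) gives

$$S+fV\ge c\int d\tau\,(E+|\dot A|)\ge c\Big[VA_m^{-1/2}\ln^{1/4}(2+A_m)+A_m\Big].$$

For large $V$, the last bracket is at least $cV^{2/3}\ln^{1/6}V$. Its second term supplies this bound when $A_m\ge V^{2/3}\ln^{1/6}V$, and its first term does so otherwise.

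Every family of histories passes through $V=\delta f^{-3}\sqrt{\ln(1/f)}$, for any fixed $\delta>0$. At that volume, for small $f$,

$$S\ge(c\,\delta^{2/3}-\delta)\,f^{-2}\sqrt{\ln(1/f)} .$$

Choosing $\delta$ small makes the coefficient positive and proves (9).

## References

[1] C. Simon, D. M. Silevitch, P. C. E. Stamp and T. F. Rosenbaum, Proc. Natl. Acad. Sci. USA **121**, e2315598121 (2024); arXiv:2309.01799.

[2] T. Egami, Phys. Status Solidi A **19**, 747 (1973); **20**, 157 (1973).

[3] I. M. Lifshitz and Yu. Kagan, Sov. Phys. JETP **35**, 206 (1972).

[4] S. Coleman, Phys. Rev. D **15**, 2929 (1977).

[5] A. K. Aringazin et al., "Two-dimensional tunnel correlations with dissipation," arXiv:cond-mat/0212623.

[6] V. A. Benderskii et al., "Competing tunneling trajectories in a 2D potential with variable topology as a model for quantum bifurcations," arXiv:cond-mat/0209030.

[7] L. Pavešić, I. G. Moss and S. Montangero, "False vacuum decay in a two-dimensional quantum spin system," arXiv:2607.01994.

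[8] "Interface dynamics in the three-dimensional quantum Ising model," arXiv:2612.31556.

[9] R. C. Miller and G. Weinreich, Phys. Rev. **117**, 1460 (1960).

[10] H. Knüpfer and F. Nolte, SIAM J. Math. Anal. **50**, 5857 (2018); H. Knüpfer and D. Stantejsky, "Asymptotic shape of isolated magnetic domains," arXiv:2201.02384.

[11] H. Knüpfer and W. Shi, Arch. Ration. Mech. Anal. **239**, 1875 (2021).

[12] M. Schechter and P. C. E. Stamp, Phys. Rev. Lett. **95**, 267208 (2005).

[13] W. Cai, A. Arsenlis, C. R. Weinberger and V. V. Bulatov, J. Mech. Phys. Solids **54**, 561 (2006).

[14] S. Zapperi, P. Cizeau, G. Durin and H. E. Stanley, Phys. Rev. B **58**, 6353 (1998).

[15] J. S. Langer, Ann. Phys. (N.Y.) **41**, 108 (1967).

[16] D. M. Silevitch, J. Xu, C. Tang, K. A. Dahmen and T. F. Rosenbaum, Phys. Rev. B **100**, 134405 (2019).

[17] J. Brooke, T. F. Rosenbaum and G. Aeppli, Nature **413**, 610 (2001).

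[18] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971).

[19] A. J. Leggett et al., Rev. Mod. Phys. **59**, 1 (1987).

[20] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed. (Cambridge, 1952).

[21] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001).
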